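\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\di}{\partial_\infty}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\\[0.4cm]
{\Large\bf On hypersurfaces of nonnegative Ricci curvature\\[0.1cm]
in negatively curved manifolds}\\[0.3cm]
\rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the embedding theorem conjectured by Alexander and Currier to ambient spaces of variable curvature. Let $N$ be a Hadamard manifold of dimension at least four and curvature at most $-1$ that is quasi-isometric to a rank one symmetric space. We prove that every complete immersed hypersurface of nonnegative Ricci curvature in $N$ is properly embedded and has at most two points at infinity. If the symmetric space is not real hyperbolic, the hypersurface also stays within a uniform distance of a geodesic. Examples show that no pinching of the curvature can replace the quasi-isometry.
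\end{abstract}

\section{Introduction}

Throughout, $N^{n+1}$ is a complete, simply connected Riemannian manifold with sectional curvature at most $-1$, and $\phi:M^n\to N$ is a smooth, connected, immersed hypersurface with $n\ge2$. Three curvature conditions on $\phi$ will concern us:
\begin{itemize}
\item strict convexity, that is, positivity of all principal curvatures for some unit normal field;
\item nonnegativity of the Ricci curvature of the induced metric;
\item nonnegativity of its sectional curvature.
\end{itemize}
Each is implied by the next (cf.\ Lemma \ref{ricci}). The basic question is whether such a local condition forces a complete hypersurface to be the boundary of a convex set.

In Euclidean space this is the subject of the theorems of Hadamard \cite{Ha}, Stoker \cite{St} and Sacksteder \cite{Sa}. For \emph{compact} convex hypersurfaces the answer remains positive in hyperbolic space, by do Carmo and Warner \cite{dCW}, and in every Hadamard manifold, by Alexander \cite{Al}. Ghomi \cite{Gh} recently obtained a version of Alexander's theorem under a lower bound for the Ricci curvature.

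The noncompact case is more delicate, because a complete, strictly convex hypersurface of $\HH^{n+1}$ can cross itself. Following work of Epstein \cite{Ep} and their own work \cite{AC1}, Alexander and Currier \cite{AC2} conjectured that nonnegative sectional curvature implies proper embeddedness, apart from the coverings of tubes about geodesics in $\HH^3$. Bonini, Ma and Qing \cite{BMQ1} proved this and asked whether Ricci curvature suffices. In \cite{BMQ2} they showed that a hypersurface of nonnegative Ricci curvature in $\HH^{n+1}$ has at most two points at infinity, provided it is already properly embedded.

These arguments depend on constant curvature, through foliations by totally geodesic hyperplanes and through the conformally flat geometry at infinity. Neither is available even in complex hyperbolic space. Hadamard--Stoker theorems for products with a line \cite{EGR,dL} likewise use the totally geodesic slices.

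We show that for $n\ge3$ only the large scale geometry of $N$ is needed. By a \emph{model space} we mean the extension $X=\G\rtimes\R_+$ of a Carnot group $\G$ by its dilations, with a left invariant metric of negative curvature (cf.\ \cite{He}). The real, complex, quaternionic and octonionic hyperbolic spaces are all model spaces.

\begin{maintheorem}
Let $n\ge3$ and suppose that $N^{n+1}$ is quasi-isometric to a model space. Then every complete immersed hypersurface of nonnegative Ricci curvature in $N$ is properly embedded as the boundary of a convex set and has at most two points at infinity. It is homeomorphic to $\Sp^n$, $\R^n$ or $\Sp^{n-1}\times\R$.
\end{maintheorem}

For $N=\HH^{n+1}$ this is the statement asked for in \cite{BMQ1}. The point of the theorem is that $N$ need have no isometries and no lower curvature bound. Besides the rank one symmetric spaces, it applies to the universal cover of any closed negatively curved manifold that is homotopy equivalent to a locally symmetric one of rank one. In these settings we know of no earlier proof even for nonnegative sectional curvature. The tubes in $\HH^3$ show that $n\ge3$ is needed.

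Horospheres and large spheres in $\HH^{n+1}$ have nonnegative curvature. In the other rank one symmetric spaces nothing of this size exists.

\begin{theorem}\label{thin}
Suppose that $N$ is quasi-isometric to a rank one symmetric space of noncompact type and nonconstant curvature. Then there is a constant $r(N)$ such that every complete immersed hypersurface of nonnegative Ricci curvature in $N$, compact or not, lies within distance $r(N)$ of a geodesic line.
\end{theorem}

One might expect the Main Theorem to hold in every $N$, as Alexander's theorem does, or at least when the curvature is almost constant. Both of its assertions then fail.

\begin{theorem}\label{examples}
Let $\varepsilon>0$. In each of the following cases there is a complete metric on $\R^{n+1}$ with sectional curvatures in $[-1-\varepsilon,-1]$ that admits the hypersurface described.
\begin{itemize}
\item[(a)] For $n\ge2$: a properly embedded hypersurface isometric to Euclidean $\R^n$ whose asymptotic boundary is an $(n-1)$-sphere.
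\item[(b)] For $n\ge5$: a complete, simply connected hypersurface of positive Ricci curvature with a transverse self-intersection.
\end{itemize}
\end{theorem}

As in \cite{Ep,BMQ1}, the central step towards the Main Theorem is the injectivity of the Gauss map $G:M\to\di N$. In \cite{BMQ1} it comes, for $n\ge3$, from a theorem of Schoen and Yau \cite{SY}. Here $G$ is only a local homeomorphism. We show that it has local inverses of uniform size, in the spirit of the round balls of Kulkarni and Pinkall \cite{KP}. From these we build a density on $\di N$ that substitutes for the horospherical metric. The rest is modeled on Zorich's global homeomorphism theorem \cite{Zo}, Gromov's geometric reading of it \cite{Gr1}, and Pansu's coarse conformal geometry at infinity \cite{Pa}. To carry it out in a Carnot group we iterate Gromov's filling of loops by dilations \cite{Gr2} and translate the result at random.

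Some natural cases are not settled here: surfaces in variable curvature, universal covers of arbitrary closed negatively curved manifolds, and embeddedness under nonnegative \emph{sectional} curvature in an arbitrary $N$.

Section \ref{sec:gauss} develops the Gauss map and the densities. The Main Theorem is proved in Section \ref{sec:emb}, Theorem \ref{thin} in Section \ref{sec:thin}, and Theorem \ref{examples} in Section \ref{sec:ex}.

\section{Asymptotic Gauss Maps and Conformal Densities}\label{sec:gauss}

We first fix notation and record some comparison estimates; see \cite{BH} for background. The ideal boundary $\di N$ is a topological $n$-sphere. For $\xi,\eta\in\di N$, let $D_x(\xi,\eta)$ be the distance from $x$ to the geodesic joining them, with $D_x(\xi,\xi)=\infty$.

By Rauch's theorem, a path of length $L$ outside the open ball $B(x,r)$ subtends an angle at most $L/\sinh r$ at $x$. Suppose that a unit speed ray $c$ starts at distance $r$ from $x$ and makes an angle at least $\pi/2$ with the direction to $x$. Then $\cosh d(x,c(s))\ge\cosh r\cosh s$, so $\sinh d(x,c(s))\ge\sinh r\cosh s$. Integration gives
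\begin{equation}\label{ray-angle}
\angle_x(c(0),c(\infty))\le\frac{\pi}{2\sinh r}.
\end{equation}
Splitting a geodesic at its point nearest to $x$, we also get
\begin{equation}\label{line-angle}
\angle_x(\xi,\eta)\le\frac{\pi}{\sinh D_x(\xi,\eta)}.
\end{equation}

For the rest of this section $\phi:M\to N$ is complete and strictly convex, with outward unit normal $\nu$, so that $\nabla\nu>0$.

\begin{definition}
The normal flow of $\phi$ is the map
\[
\Phi:\mathcal E=M\times[0,\infty)\to N,\qquad \Phi(p,t)=\exp_{\phi(p)}t\nu(p).
\]
The Gauss map $G:M\to\di N$ sends $p$ to the endpoint of the ray $\Phi(p,\cdot)$.
\end{definition}

The map $G$ is continuous. By Riccati comparison, $\Phi$ is an immersion and the level sets of $t$ have principal curvatures at least $\tanh t$. If $g$ is the metric of $M$, the pulled back metric $dt^2+g_t$ on $\mathcal E$ therefore satisfies
\begin{equation}\label{riccati}
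\nabla^2t\ge(\tanh t)\,g_t,\qquad g_t\ge(\cosh^2t)\,g.
\end{equation}
Let $\operatorname{pr}:\mathcal E\to M$ be the projection, and put
\[
U_p=\{\xi\in\di N:\ \angle_{\phi(p)}(\xi,G(p))<\pi/6\}.
\]

\begin{lemma}\label{charts}
\emph{(i)} Every unit vector $v$ tangent to $\mathcal E$ with $dt(v)\ge0$ generates a geodesic $c:[0,\infty)\to\mathcal E$. Along it $t\to\infty$, and $\operatorname{pr}c(s)$ converges to a point $q$ such that $G(q)$ is the endpoint of the ray $\Phi\circ c$.

\emph{(ii)} For each $p\in M$ there is a continuous map $\sigma_p:U_p\to B_M(p,2)$ with $G\circ\sigma_p=\mathrm{id}$ and $\sigma_p(G(p))=p$. In particular $G$ is a local homeomorphism.
\end{lemma}

\begin{proof}
The level sets of $t$ are strictly convex. So if $dt(v)=0$, the geodesic exists for a short time and has $t'>0$ immediately afterwards. We may thus assume $a=dt(v)>0$. By \eqref{riccati}, $t'$ stays positive and $(\sinh t)''\ge\sinh t$ along $c$. Hence $\sinh t\ge a\sinh s$ and $\cosh t\ge a\cosh s$. The speed of $\operatorname{pr}c$ in $M$ is then at most
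\begin{equation}\label{speed}
\frac1{\cosh t}\le\frac1{a\cosh s}.
\end{equation}
Since $M$ is complete, $c$ exists for all time and $\operatorname{pr}c(s)$ has a limit $q$. The normal ray issuing from $\Phi(c(s))$ makes an acute angle with $(\Phi\circ c)'(s)$. By \eqref{ray-angle} with $x=\Phi(c(0))$, its endpoint $G(\operatorname{pr}c(s))$ tends to the endpoint of $\Phi\circ c$. This proves (i).

For $\xi\in U_p$, apply (i) to the lift from $(p,0)$ of the ray towards $\xi$, and set $\sigma_p(\xi)=q$. By \eqref{speed} the convergence is uniform in $\xi$, and $d(p,q)\le\pi/\sqrt3<2$. So $\sigma_p$ is continuous and injective, and its image is open by invariance of domain.
\end{proof}

\begin{lemma}\label{embed}
If $G$ is injective, then $\phi$ is a proper embedding onto the boundary of a closed convex set $K$, and $\di K\subset\di N\setminus G(M)$.
\end{lemma}

\begin{proof}
Let $c$ and $q$ be as in Lemma \ref{charts}(i). We claim that for large $s$ the point $c(s)$ is the endpoint of the lift from $(q,1)$ of the segment $[\Phi(q,1),\Phi(c(s))]$. Choose a connected neighborhood $V$ of $q$ and a neighborhood $W$ of $G(q)$ in $N\cup\di N$ so that, for $q'\in V$ and $y\in W\cap N$, the segment from $\Phi(q',1)$ to $y$ starts with $dt>0$. These segments lift from $(q',1)$. For fixed $y$ the endpoint of the lift varies continuously in the discrete set $\Phi^{-1}(y)$, so it is independent of $q'$. For large $s$ we can take $y=\Phi(c(s))$ and $q'=\operatorname{pr}c(s)$. The lift is then vertical and ends at $c(s)$, which proves the claim.

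Suppose $\Phi(x_1)=\Phi(x_2)$. Any two closed hemispheres of directions meet, so some ray in $N$ has lifts $c_1,c_2$ from $x_1,x_2$ as in Lemma \ref{charts}(i). Their limit points in $M$ agree because $G$ is injective. By the claim $c_1(s)=c_2(s)$ for large $s$, and uniqueness of lifts gives $x_1=x_2$. Thus $\Phi$ is injective.

Suppose next that $\Phi(p_j,t_j)$ is bounded. After passing to a subsequence, the points $y_j=\Phi(p_j,t_j+1)$ converge. Geodesics of length less than $1$ from $(p_j,t_j+1)$ stay in $\mathcal E$, so $\Phi^{-1}$ is defined and $1$-Lipschitz on $B(y_j,1)$. Hence $(p_j,t_j)$ converges, and $\Phi$ is proper.

It follows that $K=N\setminus\Phi(M\times(0,\infty))$ is a closed domain with boundary $\phi(M)$. It is connected and locally convex, hence convex. The open cone from $\phi(p)$ over $U_p$ misses $K$, so $G(p)\notin\di K$.
\end{proof}

Now assume that $N$ is quasi-isometric to a model space $X=\G\rtimes\R_+$. Write $e$, $\delta_h$ and $d$ for the identity, the dilations and a left invariant Carnot--Carath\'eodory metric of $\G$. Haar measure is bi-invariant, and balls of radius $r$ have measure proportional to $r^Q$. Here $Q=\sum_j j\dim V_j$, where $V_1\oplus\dots\oplus V_k$ is the stratification of the Lie algebra. The boundary $\di X$ is the one point compactification $\G\cup\{\infty\}$, on which $(z,h)\in X$ acts by $\xi\mapsto z\delta_h\xi$. We put $o=(e,1)$.

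Fix a quasi-isometry $F:N\to X$. It identifies $\di N$ homeomorphically with $\G\cup\{\infty\}$, so $\dim\G=n$. By the Morse lemma,
\begin{equation}\label{morse}
C^{-1}D_x(\xi,\eta)-C\le D_{F(x)}(\xi,\eta)\le CD_x(\xi,\eta)+C.
\end{equation}
For $x\in N$ with $F(x)=(z,h)$, define
\[
\rho_x(\xi)=\frac{h}{(h+d(z,\xi))^2},\qquad\xi\in\G.
\]
The number $C_0=\int_\G\rho_x^Q$ is finite and independent of $x$. For a Borel function $\rho\ge0$, the \emph{$\rho$-length} of a rectifiable curve $\gamma$ in $(\G,d)$ is $\int_\gamma\rho\,ds$.

\begin{lemma}\label{visual}
There is $c_0>0$, depending only on $X$ and the constants of $F$, with the following property. If $d(x,y)\le1$ and a curve from $\xi$ to $\eta$ has $\rho_x$-length at most $c_0$, then $\angle_y(\xi,\eta)<\pi/6$.
\end{lemma}

\begin{proof}
By \eqref{line-angle} and \eqref{morse} it suffices to show that $D_{F(x)}(\xi,\eta)\to\infty$ uniformly as the $\rho_x$-length tends to zero. The action of $X$ reduces this to $F(x)=o$. If $D_o(\xi_j,\eta_j)$ stays bounded, a subsequence of the pairs converges to two distinct points, one of which lies in $\G$. Curves from $\xi_j$ to $\eta_j$ then cross a fixed annulus about that point, so their $\rho_x$-lengths are bounded away from zero.
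\end{proof}

Fix $p_*\in M$ and a maximal $1$-separated set $\{p_i\}\subset M$. For a nonincreasing function $w:[0,\infty)\to[0,\infty)$, put
\begin{equation}\label{density}
\rho^w=\sup_i\,w(d(p_*,p_i))\,\rho_{\phi(p_i)},\qquad\text{so that}\qquad
\int_\G(\rho^w)^Q\le C_0\sum_i w(d(p_*,p_i))^Q.
\end{equation}
This single function on $\G$ controls all sheets of $G$ at once.

\begin{lemma}\label{length}
Let $\alpha$ be a path in $M$ such that $G\circ\alpha$ is a rectifiable curve in $\G$. If $\alpha$ starts within distance $a$ of $p_*$ and reaches distance $b\ge a+2$ from $p_*$, then
\[
\int_{G\circ\alpha}\rho^w\,ds\ge\frac{c_0}{2}\int_{a+1}^{b-1}w(R)\,dR.
\]
\end{lemma}

\begin{proof}
For each integer $j\ge0$ with $a+2j+2\le b$, let $\alpha_j$ be the part of $\alpha$ between the first times it is at distances $a+2j$ and $a+2j+2$ from $p_*$. Let $p$ be its initial point and choose $p_i$ with $d(p,p_i)\le1$. If $G\circ\alpha_j$ had $\rho_{\phi(p_i)}$-length at most $c_0$, it would stay in $U_p$ by Lemma \ref{visual}. Then $\alpha_j=\sigma_p\circ G\circ\alpha_j$ would stay in $B_M(p,2)$, which it does not. So its $\rho^w$-length is at least $c_0w(a+2j+1)$. Now sum over $j$.
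\end{proof}

We will combine this with an elementary fact. Since $M$ is complete and $G$ is a local homeomorphism, the lift of a path through $G$ can be continued for as long as it remains bounded.

\section{Embeddedness in Dimensions Three and Higher}\label{sec:emb}

Ricci curvature enters the proof of embeddedness only through convexity and a growth bound. We say that $M$ has \emph{growth of order at most $Q$} if some maximal $1$-separated set has at most $CR^Q$ points in $B_M(p_*,R)$ for all $R\ge1$.

\begin{lemma}\label{ricci}
A complete hypersurface of nonnegative Ricci curvature in $N$ is strictly convex. Each of its closed balls of radius $R$ contains at most $(4R+1)^n$ points of any $1$-separated set.
\end{lemma}

\begin{proof}
Let $H=\sum\kappa_i$, where the $\kappa_i$ are the principal curvatures for a local unit normal. The Gauss equation gives $\kappa_i(H-\kappa_i)\ge n-1$. So $H\ne0$ and every $\kappa_i$ has the sign of $H$. The condition $H>0$ selects a global normal. The second assertion is the Bishop--Gromov inequality applied to disjoint balls of radius $1/2$.
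\end{proof}

As $Q\ge n$, the following theorem covers nonnegative Ricci curvature.

\begin{theorem}\label{growth}
Let $n\ge3$ and let $N^{n+1}$ be quasi-isometric to a model space. Suppose that $\phi:M\to N$ is complete and strictly convex, with growth of order at most $Q$. Then $G$ is injective and $\di N\setminus G(M)$ is totally disconnected. In particular $\phi$ is a proper embedding onto the boundary of a convex set.
\end{theorem}

We need two properties of Carnot groups. The first is their Loewner property.

\begin{theorem}[{\cite[Theorem 3.6 and Section 6]{HK}}]\label{loewner}
There is a positive decreasing function $\psi$ on $(0,\infty)$, with $\psi(t)\ge c(\log t)^{1-Q}$ for large $t$, such that the following holds. Let $E_1,E_2\subset\G$ be disjoint nondegenerate continua. If every rectifiable curve from $E_1$ to $E_2$ has $\rho$-length at least $1$, then
\[
\int_\G\rho^Q\ge\psi\Big(\frac{\dist(E_1,E_2)}{\min\{\diam E_1,\diam E_2\}}\Big).
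\]
\end{theorem}

The second is a way to subdivide loops. It is the only place where $n\ge3$ is used.

\begin{lemma}\label{grid}
If $\dim\G\ge3$, there are $\varepsilon\in(0,1)$ and a rectangular grid with $m$ cells, where $m\varepsilon^Q<1$, with the following property. For every loop $\beta$ in $\G$ of length at most $\lambda$, the $1$-skeleton of the grid can be mapped to $\G$ so that the top side traces $\beta$, the other three sides are constant, and the boundary of each cell has length at most $\varepsilon\lambda$.
\end{lemma}

\begin{proof}
After translating and dilating, we may assume that $\lambda=1$ and that $\beta:[0,1]\to\G$ has constant speed and is based at $e$. Let $k$ be the step of $\G$. On compact sets $d$ is bounded by a constant times the $k$-th root of a Riemannian distance. Hence
\[
d(\delta_h\xi,\delta_{h'}\xi)\le C|h-h'|^{1/k}\qquad\text{for }d(e,\xi)\le1,\quad h,h'\in[0,1].
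\]
Divide $[0,1]^2$ evenly into $\lceil4/\varepsilon\rceil$ columns and $\lceil(4C/\varepsilon)^k\rceil$ rows. Map the horizontal line at height $h$ by $\delta_h\circ\beta$, and the vertical edges by shortest curves. Every edge then has length at most $\varepsilon/4$, and $m\le C'\varepsilon^{-k-1}$.

If $k=1$, then $Q=\dim\G\ge3$. If $k\ge2$, then $Q\ge\dim V_1+k\dim V_k\ge2+k$. In both cases $Q\ge k+2$, so $m\varepsilon^Q<1$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Take $w(R)=1/((R+2)\log(R+2))$ and $\rho=\rho^w$. Summing \eqref{density} over dyadic shells bounds $\int\rho^Q$ by a multiple of $\sum_{j\ge1}j^{-Q}$, so $\rho\in L^Q(\G)$. On the other hand $\int^\infty w=\infty$. Lemma \ref{length} thus gives:
\begin{itemize}
\item[$(*)$] A rectifiable curve in $\G$ of finite $\rho$-length lifts through $G$ from every preimage of its initial point. The lifts from a fixed point of all curves of $\rho$-length at most a given number stay in a compact subset of $M$.
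\end{itemize}

Suppose $G(p)=G(p')$ with $p\ne p'$. Since $G$ is a local homeomorphism, we may assume that this value lies in $\G$. The set $G^{-1}(\infty)$ is closed and discrete, so its complement is connected. Balls in $\G$ are connected by rectifiable curves. So $p$ and $p'$ are joined by a path whose image $\gamma$ is a rectifiable loop in $\G$, of length $\lambda$ say. Covering this path by finitely many local inverses of $G$, we see that the left translate $z\gamma$ also has a nonclosed lift for all $z$ near $e$.

Put $\mathcal L_0=\{\gamma\}$. Given $\mathcal L_j$, subdivide each of its loops by Lemma \ref{grid}, and let $\mathcal L_{j+1}$ be the list of all the resulting cell boundaries. Then $\mathcal L_j$ consists of $m^j$ loops of length at most $\varepsilon^j\lambda$. Set
\[
\Theta_j(z)=\max_{\beta\in\mathcal L_j}\int_{z\beta}\rho\,ds,\qquad z\in\G.
\]
Left translations preserve arclength and right translations preserve Haar measure. By Minkowski's inequality, the $L^Q$ norm of $z\mapsto\int_{z\beta}\rho\,ds$ is therefore at most $\|\rho\|_Q$ times the length of $\beta$. Consequently
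\[
\|\Theta_j\|_Q^Q\le(m\varepsilon^Q)^j\lambda^Q\|\rho\|_Q^Q.
\]
Thus $\sum_j\|\Theta_j\|_Q<\infty$, and $\sum_j\Theta_j(z)<\infty$ for almost every $z$. Fix such a $z$ for which $z\gamma$ has a nonclosed lift, starting at $q_0$ say, and put $\beta_0=\gamma$.

Assume that $\beta_j\in\mathcal L_j$ and that the lift of $z\beta_j$ from $q_j$ is not closed. By $(*)$, every edge in the translated subdivision of $\beta_j$ lifts from every possible starting point, in both directions. Up to cancellation of backtracks, the boundary of the grid is a product of $m$ loops, each of which follows an edge path, goes around one cell, and returns along that path. These paths have at most $W$ edges, where $W$ depends only on the grid. One of the $m$ loops must have a nonclosed lift from $q_j$. So there are $\beta_{j+1}\in\mathcal L_{j+1}$ and $q_{j+1}\in M$ such that the lift of $z\beta_{j+1}$ from $q_{j+1}$ is not closed. Moreover, $q_{j+1}$ is reached from $q_j$ by lifting a curve of $\rho$-length at most $W\Theta_{j+1}(z)$.

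By $(*)$ the points $q_j$ stay in a compact set, so a subsequence converges to some $q\in M$. The loops $z\beta_j$ pass through $G(q_j)$ and their lengths tend to zero. Far out in the subsequence we therefore have $z\beta_j\subset U_q$ and $q_j\in\sigma_q(U_q)$. The lift from $q_j$ is then $\sigma_q\circ(z\beta_j)$, which is closed. This contradiction shows that $G$ is injective.

Finally, suppose that $\di N\setminus G(M)$ contains a nondegenerate continuum. Then it contains one, $E_2$, that lies in $\G$. Let $E_1$ be a small closed ball in $G(M)\cap\G$. No curve from $E_1$ to $E_2$ lifts, so by $(*)$ every rectifiable one has infinite $\rho$-length. Theorem \ref{loewner} then applies to every positive multiple of $\rho\in L^Q$, which is absurd. The last assertion follows from Lemma \ref{embed}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{ricci} and Theorem \ref{growth}, $\phi$ is a proper embedding onto the boundary of a convex set. Also $G$ maps $M$ homeomorphically onto $\di N\setminus\Lambda$, where $\Lambda$ is compact and totally disconnected. If $\Lambda$ had three points, it could be covered by three open sets with disjoint closures, each meeting $\Lambda$. Then $M$ would have at least three ends, contrary to the splitting theorem \cite{CG}. So $\Lambda$ has at most two points. This gives the topology of $M$, and $\di\phi(M)\subset\Lambda$ by Lemma \ref{embed}.
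\end{proof}

\section{Confinement to Tubes}\label{sec:thin}

We now prove Theorem \ref{thin}. Here $X$ is symmetric and $\G$ is not abelian, so $n\ge3$ and $Q>n$. Let $M$ be a complete hypersurface of nonnegative Ricci curvature. By Section \ref{sec:emb}, $G$ is injective and we may identify $M$ with the boundary of a convex set $K$. All constants in this section depend only on $N$.

Given $p\in M$, consider the full geodesic of $N$ normal to $M$ at $p$. Isometries of $X$ act transitively on unit tangent vectors. By the Morse lemma we may therefore compose $F$ with one of them so that $G(p)=e$, the other endpoint of the geodesic is $\infty$, and $d(F(p),o)\le C$. We call this \emph{normalizing at $p$}. By \eqref{line-angle} and \eqref{morse}, $U_p$ then contains a closed ball $E_1$ about $e$ of a fixed radius.

For $L\ge8$ take $p_*=p$, and let $w=4/(c_0L)$ on $[0,L]$ and $w=0$ beyond. Write $\varrho_L=\rho^w$. By \eqref{density} and Lemma \ref{ricci},
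\begin{equation}\label{energy}
\int_\G\varrho_L^Q\le CL^{n-Q}.
\end{equation}
Let $E_2\subset\G$ be a nondegenerate continuum disjoint from $G(B_M(p,L))$, and hence from $E_1$. The lift of a curve from $E_1$ to $E_2$, started in $\sigma_p(E_1)$, must leave $B_M(p,L)$. So the curve has $\varrho_L$-length at least $1$ by Lemma \ref{length}. Theorem \ref{loewner} and \eqref{energy} yield
\begin{equation}\label{capacity}
\psi\Big(\frac{\dist(E_1,E_2)}{\min\{\diam E_1,\diam E_2\}}\Big)\le CL^{n-Q}.
\end{equation}

\begin{lemma}\label{inradius}
There is $r_0$ such that every point of $K$ is within distance $r_0$ of $M$.
\end{lemma}

\begin{proof}
Let $y\in K$, let $p$ be a nearest point of $M$, and put $r=d(y,p)$. Suppose that $L=\sinh r-2\ge8$, and normalize at $p$. Let $q\in B_M(p,L)$. Since $M$ misses $B(y,r)$, we have $\angle_y(p,q)\le L/\sinh r$. Since $K$ is convex, \eqref{ray-angle} applies to the normal ray at $q$. Together these give $\angle_y(p,G(q))<1$, that is, $\angle_y(G(q),\infty)>\pi-1$.

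By \eqref{line-angle} we get $D_y(G(q),\infty)\le2$, and so $D_o(G(q),\infty)\le C\log L$ by \eqref{morse}. The geodesic of $X$ from $\xi$ to $\infty$ is $\{\xi\}\times\R_+$. A point $(\xi,h)$ within distance $R$ of $o$ is a product of at most $R+1$ elements of the unit ball about $o$, so it satisfies $d(e,\xi)\le\exp(C(R+1))$. It follows that $G(B_M(p,L))\subset B(e,L^{C})$ for a suitable $C$.

Apply \eqref{capacity} to a closed unit ball $E_2$ centered at distance $2L^C$ from $e$. We obtain $(\log L)^{1-Q}\le CL^{n-Q}$. As $Q>n$, this bounds $L$ and hence $r$.
\end{proof}

\begin{lemma}\label{tripod}
There is $r_1$ such that every geodesic triangle of $N$ with vertices in $K$ has a vertex within distance $r_1$ of the opposite side.
\end{lemma}

\begin{proof}
Let $\delta$ be a thinness constant for all triangles in $N$, ideal vertices allowed. Given $y_1,y_2,y_3\in K$, choose $x\in[y_1,y_2]\subset K$ within $\delta$ of all three sides. It suffices to bound $\ell=\min_id(x,y_i)$, and we may assume $\ell>r_0+5\delta$. Choose $p,q_i\in M$ within distance $r_0$ of $x,y_i$ respectively, and normalize at $p$. The $q_i$ are distinct, and $d_M(p,q_i)\ge\ell-2r_0$.

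For $i\ne j$ consider the hexagon $y_i,q_i,G(q_i),G(q_j),q_j,y_j$. The two short sides stay at distance at least $\ell-r_0$ from $x$, and by convexity of $K$ so do the two normal rays. The side $[y_j,y_i]$ lies within $4\delta$ of the union of the other five. Hence $D_x(G(q_i),G(q_j))\le5\delta$, and so $D_o(G(q_i),G(q_j))\le C$.

Such pairs form a compact set of pairs of distinct points of $\G\cup\{\infty\}$. So every path from $G(q_i)$ to $G(q_j)$ contains a continuum $E_2$ that lies in a fixed ball of $\G$ and has diameter bounded below. By \eqref{capacity} and the injectivity of $G$, there is a constant $L_0$ such that
\begin{equation}\label{cut}
\text{every path in $M$ from $q_i$ to $q_j$, $i\ne j$, meets }B_M(p,L_0).
\end{equation}

Suppose $\ell>2r_0+10L_0$. Let $z$ be the point at distance $10L_0$ from $p$ on a minimizing geodesic of $M$ from $p$ to $q_3$. By \eqref{cut}, minimizing geodesics from $z$ to $q_1$ and to $q_2$ meet $B_M(p,L_0)$. Therefore
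\[
d_M(z,q_1)+d_M(z,q_2)-d_M(q_1,q_2)\ge16L_0.
\]
Again by \eqref{cut}, the distance $h$ from $z$ to a minimizing geodesic from $q_1$ to $q_2$ is at most $11L_0$. Put $s=\min_{i=1,2}d_M(z,q_i)$. The excess estimate of Abresch and Gromoll \cite{AG} bounds the left side above by $8(h^n/s)^{1/(n-1)}$ whenever $h\le s/2$. So $s$ is bounded, and hence so is $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Fix $x\in K$, and let $a,b$ realize the diameter of $K_j=K\cap\overline{B(x,j)}$. Let $y\in K_j$. If $a$ is within $r_1$ of $[b,y]$, then $d(b,y)\le d(a,b)$ gives $d(a,y)\le2r_1$. The same holds with $a$ and $b$ exchanged. By Lemma \ref{tripod}, $K_j$ therefore lies within $2r_1$ of a geodesic line through $a$ and $b$. These lines pass within $2r_1$ of $x$, so a subsequence converges as $j\to\infty$. All of $K$ lies within $2r_1$ of the limit.
\end{proof}

\section{Counterexamples in Pinched Manifolds}\label{sec:ex}

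Both parts of Theorem \ref{examples} come from one construction, which builds the ambient space around a given hypersurface. Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. We call a metric $g$ on $\Omega$ \emph{asymptotically conical} if, in some collar of $\partial\Omega$ with coordinate $1/r\in[0,1]$,
\[
g=dr^2+r^2\gamma_{1/r},
\]
where $\gamma_u$, $0\le u\le1$, is a smooth family of metrics on $\partial\Omega$. The following lemma is proved in Section \ref{sec:real}.

\begin{lemma}\label{realize}
Let $g$ be an asymptotically conical metric on $\Omega$ and let $\varepsilon>0$. Then a constant multiple of $g$ is induced on a properly embedded hypersurface by some complete metric on $\R^{n+1}$ with sectional curvatures in $[-1-\varepsilon,-1]$. The asymptotic boundary of this hypersurface is homeomorphic to $\partial\Omega$.
\end{lemma}

\subsection{Flat Examples}

Euclidean $\R^n$ is an asymptotically conical metric on a ball, and is isometric to all its constant multiples. So Theorem \ref{examples}(a) follows at once from Lemma \ref{realize}.

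\subsection{Nonembedded Examples}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
Let $m=n-2\ge3$. On $\R^m\times\Sp^2$ consider the smooth metric
\[
g=dr^2+a^2g_{\Sp^{m-1}}+b^2g_{\Sp^2},\qquad
a=\frac{r+3\arctan r}{4},\quad b=\sqrt{\frac{1+r^2}{2m}}.
\]
Put $u=1/(1+r^2)$. Then $a'=(1+3u)/4$, $a''=-\frac32ru^2$ and $ra'\le a\le r$, while $b'/b=ru$ and $b''/b=u^2$. The Ricci eigenvalues in the radial direction and along the two spheres satisfy
\begin{align*}
\Ric_r&=-(m-1)\frac{a''}{a}-2\frac{b''}{b}\ge u^2,\\
a^2\Ric_a&=-aa''+(m-2)(1-a'^2)-2aa'ru\\
&=(m-2)(1-a'^2)-\tfrac12aru\ge\tfrac14r^2u,\\
(1+r^2)\Ric_b&=2m-1-(m-1)\frac{ra'}{a}\ge m.
\end{align*}
Thus $\Ric>0$. Both $a/r$ and $b/r$ are smooth positive functions of $1/r$ near $0$.

Let $M_0$ be the quotient by the free isometric involution that acts as a hyperplane reflection on $\R^m$ and antipodally on $\Sp^2$. It is the total space of $L\oplus\R^{m-1}$ over $\R P^2$, where $L$ is the tautological line bundle. Since $T\R P^2\oplus\R\cong3L$ and $4L$ is trivial, the normal bundle of $\R P^2\subset\R^4\subset\R^n$ is stably isomorphic to $L$. Its rank $m$ exceeds the dimension of the base, so it is isomorphic to $L\oplus\R^{m-1}$. Hence $M_0$ is a tubular neighborhood $\Omega\subset\R^n$ of $\R P^2$ with an asymptotically conical metric.

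Embed a rescaling of $M_0$ by Lemma \ref{realize} and compose with the double covering $\R^m\times\Sp^2\to M_0$. This gives a complete, simply connected, two-to-one immersion of positive Ricci curvature. Tilting one sheet slightly about a point, by a compactly supported perturbation, keeps $\Ric>0$ and creates a transverse self-intersection.
\end{proof}

\subsection{Proof of Lemma \ref{realize}}\label{sec:real}

Let $s:\Omega\to(0,1]$ be smooth and equal to the Euclidean distance to $\partial\Omega$ near the boundary. We will choose a large integer $c$ and then a large number $T$. After a diffeomorphism of $\Omega$, we may assume that near the boundary the collar is the Euclidean normal collar and $r=s^{-c}$. There $s^{2c}g=c^2s^{-2}ds^2+\gamma_{s^c}$. Put
\[
\tau=T-c\log s,\qquad A=s^{2c}g-e^{-2T}c^2s^{2c-2}ds^2,
\]
so that
\begin{equation}\label{graph}
d\tau^2+e^{2\tau}A=e^{2T}g.
\end{equation}
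Regard $A$ as a symmetric matrix in the Euclidean coordinates $x$. For large $T$,
\[
C^{-1}I\le A\le Cs^{-2}I,\qquad|\partial^jA|\le Cs^{-2-j}\quad(j=1,2),
\]
where $C$ depends on $c$ but not on $T$. Let $S=\log A$. Then $|S|\le C+2\log(1/s)$, and the first two derivatives of $S$ and $\tau$ are at most $Cs^{-6}$. We have $\tau\ge T$ and $1/s\le e^{\tau/c}$. So for large $T$,
\begin{equation}\label{S}
|S|\le3\tau/c,\qquad|\partial^jS|+|\partial^j\tau|\le e^{7\tau/c}\quad(j=1,2).
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ supported in $[1/2,2]$ with $\chi(1)=1$. Define $B(x,t)=\chi(t/\tau(x))S(x)$ for $x\in\Omega$, and $B=0$ for $x\notin\Omega$. Since $\tau\to\infty$ at $\partial\Omega$, the function $B$ is smooth on $\R^n\times\R$ and has compact support in each slab $|t|\le R$. Therefore
\[
\hat g=dt^2+e^{2t}\langle e^{B}dx,dx\rangle
\]
is a complete metric. The graph of $\tau$ is properly embedded, and its induced metric is $e^{2T}g$ by \eqref{graph}.

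Off the support of $B$ the metric is hyperbolic. On the support we have $T/2\le\tau/2\le t\le2\tau$. From now on $C_1$ denotes constants depending only on $n$ and $\chi$. By \eqref{S},
\[
|B|\le6t/c,\qquad|\partial_tB|+|\partial_t^2B|\le C_1/c,
\]
and all other first and second derivatives of $B$ are at most $C_1e^{28t/c}$.

Given $(x_0,t_0)$ in the support, let $B_0=B(x_0,t_0)$ and use the coordinates $t'=t-t_0$, $y=e^{t_0}e^{B_0/2}(x-x_0)$. Then
\[
\hat g=dt'^2+e^{2t'}\langle P\,dy,dy\rangle,\qquad P=e^{-B_0/2}e^Be^{-B_0/2}.
\]
The matrices $B(x_0,t)$ commute with one another. So at the origin
\[
P=I,\qquad\partial_{t'}P=\partial_tB,\qquad\partial_{t'}^2P=\partial_t^2B+(\partial_tB)^2,
\]
and the last two are at most $C_1/c$. Each $y$-derivative brings a factor at most $e^{-t_0+3t_0/c}$. For $c\ge160$, the remaining first and second derivatives of $P$ at the origin are thus at most
\[
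C_1e^{-t_0+80t_0/c}\le C_1e^{-T/4}.
\]
Taking first $c$ and then $T$ large, we make the $2$-jet of $\hat g$ uniformly as close as we wish to that of $dt'^2+e^{2t'}|dy|^2$. After a constant rescaling the sectional curvatures lie in $[-1-\varepsilon,-1]$.

Finally, the vertical lines are geodesics, and they have a common ideal endpoint as $t\to-\infty$. Their other endpoints identify the rest of the ideal boundary with $\R^n\times\{+\infty\}$. The graph of $\tau$ accumulates exactly at $\partial\Omega\times\{+\infty\}$. \hfill$\Box$

\end{document}
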